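# Invariant circles and convergence of mode-locked fronts in coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments suggest that a front in a bistable coupled map lattice is governed by a circle homeomorphism. We prove that such a reduction exists for every increasing bistable local map and every non-negative coupling of finite range. For smooth maps with one-way coupling, or diffusive coupling up to 1/2, we prove that at any non-extremal rational velocity every front converges to a travelling front lying on an invariant circle. The circle is unique precisely when no two locked fronts cross, and we verify this for sigmoid maps in infinitely many tongues. In general uniqueness fails. For every rational velocity in $(0,1)$ there is a polynomial map whose reduced dynamics cannot be chosen continuously in the coupling, which disproves a conjecture of Carretero-González, Arrowsmith and Vivaldi.

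## I. Introduction

A coupled map lattice [1] with two stable phases supports fronts, whose velocity tends to lock to rational values. Carretero-González, Arrowsmith and Vivaldi [2] explained this by reducing the motion of a front to a circle homeomorphism, the *auxiliary map*. Their reduction rests on numerical evidence that all fronts approach a unique regime of fixed shape, and that inside a mode-locking region the transients collapse onto a curve. They also conjectured that the auxiliary map varies continuously with the coupling. Here we give: *i)* a proof that the reduction always exists; *ii)* a proof that mode-locked fronts converge to a fixed shape; *iii)* a criterion for uniqueness and continuity; *iv)* a counterexample to both.

We scale the stable phases to $0$ and $1$, and write $x_{t+1}=Fx_t$, where
$$(Fx)(i)=\sum_{|k|\le N}\varepsilon_k f(x(i+k)).\tag{1}$$
The weights are non-negative, they sum to 1, and at least two are non-zero. The *one-way* lattice has $\varepsilon_0=1-\varepsilon$, $\varepsilon_{-1}=\varepsilon$, and the *diffusive* one has $\varepsilon_0=1-\varepsilon$, $\varepsilon_{\pm1}=\varepsilon/2$, with $0<\varepsilon<1$.

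The local map is always *bistable*: it is an increasing homeomorphism of $[0,1]$, with $f(x)<x$ on $(0,x^*)$ and $f(x)>x$ on $(x^*,1)$. We call it *smooth* if it is $C^1$, with $f'>0$ and $f'(0),f'(1)<1$. We then fix $\kappa<1$ and two *end zones*, intervals adjacent to $0$ and $1$, on which $f'\le\kappa^2$. A smooth map is *sigmoid* if it is convex up to some point and concave beyond it. After rescaling, $\tanh(x/\nu)$ is sigmoid for $0<\nu<1$.

A *front* is a non-decreasing sequence with limits $0$ at $-\infty$ and $1$ at $+\infty$. The map $F$ preserves the sitewise order and commutes with the shift $(\sigma x)(i)=x(i-1)$. Two fronts *cross* if they are not ordered. A *profile* is a continuous non-decreasing function $H$ on $\mathbb R$, with limits $0$ and $1$, such that
$$\sum_i\,[H(i)-H(i-s)]=s,\qquad s\in\mathbb R.\tag{2}$$
It defines an ordered curve of fronts $X_s(i)=H(i-s)$, parametrised by the displacement $s$ of the centre of mass. Modulo $\sigma$ this curve is closed. We call it an *invariant circle* if
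$$FX_s=X_{\varphi(s)},\qquad \varphi(s+1)=\varphi(s)+1,\tag{3}$$
for an increasing homeomorphism $\varphi$. The fronts on it travel at the rotation number $v$ of $\varphi$.

A velocity is *interior* if $0<v<1$ (one-way) or $|v|<1$ (diffusive). Given $p/q$ in lowest terms, a *periodic front* is a front fixed by $G=\sigma^{-p}F^q$. The parameters for which one exists form the *tongue* $p/q$.

We can now state the results. In *ii)* and *iii)*, $f$ is smooth, the lattice is one-way, or diffusive with $\varepsilon\le1/2$, and the parameters lie in a tongue of interior velocity.

*i) Every lattice (1) has an invariant circle. If $f$ is smooth, the coupling is one-way or diffusive, and $v$ is interior, then $H$ is strictly increasing, and the site nearest to $x^*$ evolves under a circle homeomorphism $\Phi$ conjugate to $\varphi$.*

*ii) For every front $x$, the sequence $G^kx$ converges uniformly to a periodic front. Every periodic front evolves as $x_t(i)=h(qi-pt)$, with $h$ increasing, and lies on an invariant circle.*

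*iii) The invariant circle is unique if and only if no two periodic fronts cross. It then attracts every front, and $\Phi$ is continuous in $(f,\varepsilon)$ at that parameter point. This is the case when $f$ is sigmoid and $v=1/q$ or $1-1/q$ (one-way), or $v=\pm(1-1/q)$ (diffusive, including $v=0$).*

*iv) For every rational $p/q\in(0,1)$ and every $\varepsilon_*\in(0,1)$, there are a smooth polynomial map $f$ and an interval around $\varepsilon_*$, inside the tongue $p/q$ of the one-way lattice, on which no choice of invariant circles makes $\Phi$ continuous in $\varepsilon$. At $\varepsilon_*$, two asymptotically stable periodic fronts cross. These properties persist under $C^1$-small changes of $f$.*

The map $\Phi$ is the auxiliary map of [2]. We do not treat attraction at irrational velocities, and we leave open whether *iii)* holds for sigmoid maps in the remaining tongues.

Earlier exact descriptions of locking concern piecewise affine maps [3,4]. For continuous maps, Coutinho and Fernandez [5] proved the existence of fronts with a monotonic, possibly discontinuous shape (see also [6]). At a rational velocity this provides a periodic orbit, but neither a circle nor convergence. Reductions to a circle are known in perturbative regimes: for small time-step discretisations of lattice differential equations [7], and for reaction-diffusion equations in media of large or small period [8]. The results above require no small parameter.

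Ordered invariant circles, and their construction by fixed point theorems, come from Frenkel–Kontorova theory [9,10]. Counting sign changes is a classical route to convergence in finite chains [11,12,13]. The additional difficulty on an infinite lattice is that sign changes can leave for infinity, or arrive from it.

In section II we construct invariant circles. Section III analyses the sign changes of the difference of two fronts, and section IV uses them to prove convergence. Uniqueness is treated in section V, and the counterexample in section VI.

## II. Invariant circles of fronts

In this section we prove *i)*, and show that invariant circles form a compact family.

**(a)** *A non-empty, totally ordered set $\mathcal C$ of fronts, with $F\mathcal C=\sigma\mathcal C=\mathcal C$, is contained in an invariant circle.*

Fix $y\in\mathcal C$. If $x$ lies between two shifts of $y$, the sum $m(x)=\sum_i[y(i)-x(i)]$ is dominated by a telescoping series, and $m(\sigma x)=m(x)+1$. This applies to every $x\in\mathcal C$, since $x$ is comparable with all shifts of $y$.

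Let $\mathcal K$ be the set of profiles with $X_{m(x)}=x$ for all $x\in\mathcal C$. It is not empty. Indeed $m$ embeds $\mathcal C$, with the $\ell^1$ distance, isometrically in $\mathbb R$, and we may extend its inverse first by continuity, and then linearly across the gaps. The members of $\mathcal K$ are monotonic, have Lipschitz constant 1, and agree with $y$ at the integers. Hence the sums (2) converge uniformly on $\mathcal K$, and $\mathcal K$ is convex and compact in the uniform norm.

For $H\in\mathcal K$, the front $FX_s$ lies between two shifts of $Fy\in\mathcal C$, so we can define $\varphi(s)=m(FX_s)$. Since the weights sum to 1,
$$\varphi(s)-\varphi(0)=\sum_i\,[f(H(i))-f(H(i-s))].\tag{4}$$
Thus $\varphi$ is an increasing homeomorphism, it commutes with the unit translation, and it depends continuously on $H$. The curve $\tilde X_s=FX_{\varphi^{-1}(s)}$ has profile $\tilde H(z)=\tilde X_{-z}(0)$, which belongs to $\mathcal K$ because $F\mathcal C=\mathcal C$. The map $H\mapsto\tilde H$ is continuous, so it has a fixed point by Schauder's theorem. This proves (a).

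The existence theorem of [5] states that for every bistable $f$ and every coupling (1) there are a number $v$ and a non-decreasing function $h$ on $\mathbb R$, with limits $0$ and $1$, such that
$$h(z-v)=\sum_k\varepsilon_kf(h(z+k)),\qquad z\in\mathbb R .$$
Applying (a) to the fronts $i\mapsto h(i-z)$, $z\in\mathbb R$, gives the first part of *i)*.

For the second part, suppose that $X_s(i)=X_{s'}(i)$ with $s<s'$. The backward orbits of these two fronts on the circle are ordered, so they agree at every site that influences site $i$ at time $0$. Now $|\varphi^t(s)-s-vt|\le1$ and $v$ is interior. Hence, at all sufficiently early times, the orbits differ only at sites where both lie in the same end zone. Their uniform distance then contracts at every early step, and being bounded it vanishes. This is absurd, so $H$ is strictly increasing.

Define $z_0$ by $H(z_0)+H(z_0+1)=2x^*$. The site of $X_s$ nearest to $x^*$, the *central site*, has the value $H(z)$, where $z\in[z_0,z_0+1)$ and $z\equiv-s \pmod 1$. This correspondence conjugates $\varphi$ to a homeomorphism $\Phi$ of the interval $[H(z_0),H(z_0+1)]$ with its ends identified, and *i)* is proved. Continuity of $\Phi$ in a parameter will mean continuity of this interval and of the circle map, affinely rescaled, in the uniform norm.

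**(b)** *Let a sequence of lattices converge to a lattice (1), the local maps converging uniformly. Any sequence of their invariant circles, normalised by $H_n(0)=1/2$, has a subsequence along which $H_n$ and $\varphi_n$ converge uniformly to those of an invariant circle of the limit.*

We need a uniform bound on the width. For small $\eta$, let $i_-$ be the last site where $x\le\eta$, let $i_+$ be the first where $x\ge1-\eta$, and put $w=i_+-i_-$. In one step, neither $i_-$ nor $i_+$ moves outwards by more than $N$.

Let $\bar v=-\sum k\varepsilon_k$, and let $y$ equal $\eta$ for $i\le0$ and $x^*$ for $i>0$. Since $f(x)\le x$ on $[0,x^*]$, the state $F^ty$ lies below the evolution of $y$ under the coupling alone. By the central limit theorem, $F^ty\le x^*-\eta_1$ on $i\le\bar vt+\sqrt t$, for some $\eta_1>0$ and all large $t$. A fixed number of further steps brings these values below $\eta$, at the cost of a fixed number of sites. So, for a large $T$,
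$$(F^Ty)(\lceil\bar vT\rceil+1)<\eta,\qquad (F^Ty')(\lfloor\bar vT\rfloor-1)>1-\eta,$$
where $y'$ equals $x^*$ for $i<0$ and $1-\eta$ for $i\ge0$, and is treated symmetrically. These inequalities persist for nearby lattices, and when $x^*$ is replaced by $x^*+\delta$ in $y$ and by $x^*-\delta$ in $y'$, with $\delta$ small.

Now take a front with $w$ large, and let $j$ be the site midway between $i_-$ and $i_+$. If $|x(j)-x^*|\le\delta$, comparison with the modified $y$ and $y'$ shows that $w$ has decreased after $T$ steps. Otherwise choose $T'$ with $f^{T'}(x^*-\delta)<\eta$ and $f^{T'}(x^*+\delta)>1-\eta$. After $T'$ steps the width is at most $w/2+1+2NT'<w$.

Hence there are $W$ and $T_0$, valid for all nearby lattices, such that any width above $W$ decreases within $T_0$ steps. After a time depending only on its initial value, the width stays at most $W+2N(T_0+1)$. An invariant circle has bounded width and is mapped onto itself, so this bound holds on all of it.

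The profiles $H_n$ are therefore equicontinuous and approach their limits uniformly in $n$, while $\varphi_n(0)$ is bounded. Passing to the limit in (2)–(4) proves (b). When the limiting profile is strictly increasing, the auxiliary maps converge too.

## III. Sign changes along a front

From now on the hypotheses of *ii)* are in force, and $\|\cdot\|$ is the uniform norm. In the one-way lattice, the difference of two orbits satisfies
$$u_{t+1}(i)=(1-\beta_t)\,c_t(i)u_t(i)+\beta_t\,c_t(i-1)u_t(i-1),\tag{5}$$
where $\beta_t=\varepsilon$ and $c_t(i)$ is a difference quotient of $f$. If both orbits lie in the same end zone outside a strip $|i-vt|\le R$, the *core*, then
$$M^{-1}\le c_t(i)\le M,\qquad c_t(i)\le\kappa\ \text{ outside the core}.\tag{6}$$

Up to a shift, a diffusive coupling with $\varepsilon\le1/2$ is the product of two one-way couplings, with parameters $\beta$ and $1-\beta$, where $\beta(1-\beta)=\varepsilon/2$. Splitting each difference quotient $c$ into the factors $c/\kappa$ and $\kappa$, we again obtain (5) and (6). In that case, in this section and the next, $t$ counts half-steps, and $v,p,q$ stand for $(v+1)/2$, $p+q$, $2q$. Thus $0<v<1$ for both lattices.

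The sites $i$ and $i-1$ at time $t$ are the *parents* of site $i$ at time $t+1$. A *path* is a sequence of sites, each a parent of the next. Two paths cannot exchange order without meeting. If a site is at distance at least $d$ from the core, then $d$ generations of its ancestors avoid the core, so
$$|u_t(i)|\le\kappa^d\|u_{t-d}\|.\tag{7}$$

Let $Z(u)$ be the number of sign changes of $u$, ignoring zeros. Let $S_j$ be the set of bounded sequences having no sites $i_0<\dots<i_j$ with strict signs $-,+,-,\dots$. Apart from zero, it consists of the sequences with $Z<j$, and those with $Z=j$ whose first sign is positive. It is closed under pointwise limits.

A non-zero entry has a parent of the same sign. So every alternating pattern can be traced backwards, which shows that $Z$ does not increase and that $S_j$ is invariant. Note also that *the parents of a block of consecutive zeros either all vanish or strictly alternate in sign.*

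A solution defined for all times is *tempered* if $\|u_{-t}\|=O(\lambda^{-t})$ as $t\to+\infty$, for some $\lambda>\kappa$.

**(c)** *Let $u$ be tempered. If $u\ge0$ on the core at all early times, then $u\ge0$. The number $Z(u_t)$ is finite. If $u_t$ vanishes on a left half-line, then $u=0$.*

In the first case, the norm of the negative part contracts by $\kappa$ at every early step, so it vanishes.

Next, take $n$ sites of alternating signs. From each, go backwards by choosing the parent of the same sign with the larger value of $c|u|$. The resulting paths are disjoint. If one of them spends $T_c$ of its first $T$ steps in the core, its starting value is $O(M^{T_c}\kappa^{T-T_c}\lambda^{-T})$. Therefore
$$T_c\ge T\,\frac{\ln(\lambda/\kappa)}{\ln(M/\kappa)}-O(1).\tag{8}$$
The core has at most $2R+1$ sites at a time, and this bounds $n$.

Finally, since $Z$ is finite, all ancestors of a half-line of zeros vanish. They cover the core at early times, and the first assertion applies to $\pm u$.

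Call a zero *simple* if its two neighbours have strictly opposite signs.

**(d)** *If $Z(u_0)<\infty$ and $u_0(i_0)\ne0$, then for all large $T$ every zero of $u_T$ in the cone $i_0\le i\le i_0+T$ is simple.*

Let $Z(u_t)$ be constant for $t\ge t_0$. Consider a maximal block of $n$ zeros, other than a simple zero, at a time later than $t_0$. It accounts for fewer than $n$ sign changes, whereas alternating parents would account for $n$, and on each side of the block the count does not increase. Since $Z$ is finite and constant, the parents vanish, and they belong to another such block.

So a non-simple zero at time $T$ has $T-t_0+1$ vanishing ancestors at time $t_0$. If this number exceeds $Z(u_0)$, all its ancestors vanish back to time $0$. For a site in the cone, these include $i_0$, which proves (d).

**(e)** *Let $u^{(n)}$ solve equations (5), (6) with common constants. Suppose that the data and coefficients converge pointwise, the data to $u_0\neq0$, and that $d_n={\rm dist}(u^{(n)}_0,S_j)\to0$. Then there is $C$ such that, for each large $T$,*
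$${\rm dist}(u^{(n)}_T,S_j)\le C\kappa^Td_n\quad\text{for all large }n.$$

Choose $y^{(n)}_0\in S_j$ within $2d_n$ of $u_0^{(n)}$, and evolve it with the same coefficients. On the cone of (d), replace $y^{(n)}_T$ by $u^{(n)}_T$. Both tend pointwise to $u_T$, so for large $n$ signs are altered only at simple zeros of $u_T$, and the result is still in $S_j$.

The ancestors of a site outside the cone remain outside it, and the cone contains the core after a fixed time $t_1$. Outside the cone we thus have $|u^{(n)}_T-y^{(n)}_T|\le2(M/\kappa)^{t_1}\kappa^Td_n$, as required.

A *period operator* consists of $q$ steps of (5) followed by $\sigma^{-p}$. It is the sum of a finite-rank operator and an operator of norm at most $\kappa^q$. Outside the disc of radius $\kappa^q$, its spectrum therefore consists of isolated eigenvalues of finite multiplicity. Superscripts will count periods.

**(f)** *Let period operators $L_k$ converge in norm to a period operator $L$. Let $\rho>\kappa^q$ not be the modulus of an eigenvalue of $L$, and let $E$ be the spectral subspace of the eigenvalues of larger modulus. If $u^{k+1}=L_ku^k$, with $0\ne u^0\in S_j$ and $\|u^k\|=O(\rho^k)$, then $Z(e)<j$ for every non-zero $e\in E$.*

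Use a norm adapted to the spectral splitting, and consider the sector where the $E$-component dominates. For $k\ge k_0$, the operators $L_k$ preserve this sector and expand its vectors by at least some $\rho_1>\rho$. The aperture of its successive images tends to zero.

By (7), the elements of $E$ vanish at infinity. Truncating them to a large finite window gives a space $E'$ of the same dimension inside the sector. By (d) we may increase $k_0$ so that all zeros of $u^{k_0}$ in the window are simple.

Choose $w_k\in E'$ whose evolution from period $k_0$ to period $k$ has $E$-component $e$. Then $\|w_k\|=O(\rho_1^{-k})$, and the evolved vectors tend to $e$. With $\delta_k=(\rho\rho_1)^{k/2}$ we have $\delta_kw_k\to0$, so $u^{k_0}\pm\delta_kw_k\in S_j$ for large $k$. Evolving to period $k$, dividing by $\delta_k$ and letting $k\to\infty$, we find that both $e$ and $-e$ belong to $S_j$. This proves (f).

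## IV. Convergence inside a tongue

In this section we prove *ii)*. We first confine the orbit to a strip, then show that its increments are summable, and finally identify the shape of the limit.

*Confinement.* We use barriers in the manner of Fife and McLeod [14]. Let $A$ be a periodic front. We have $0<A<1$, because the edge of a half-line of zeros or ones moves at an extremal velocity.

Extend $f$ to an increasing $C^1$ function on $\mathbb R$, and let $L=DG(A)$. Choose $\rho_0\in(\kappa^q,1)$ outside its spectrum, and solve $(\rho_0-L)\psi=1$ in $\ell^\infty$. The matrix $L$ is banded and non-negative, and its row sums have limits smaller than $\rho_0$ at $\pm\infty$. Hence $\psi$ has positive limits there. For small $\delta>0$, the states $z^k=A+\delta\rho_0^k\psi$ satisfy
$$Gz^k=z^{k+1}-\delta\rho_0^k\,(1+o(1))\le z^{k+1}.$$
Moreover $\inf z^0>0$, and $z^0>1$ far to the right, so any front $x$ has a shift below $z^0$. Arguing likewise from below, we find $n$ such that
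$$\sigma^{n}(A-\delta\rho_0^k\psi)\le G^kx\le\sigma^{-n}(A+\delta\rho_0^k\psi).$$

Thus every front has velocity $p/q$, and the orbit $x^k=G^kx$ is precompact in the uniform norm. After discarding finitely many terms, the increments $D^k=x^{k+1}-x^k$ evolve under period operators satisfying (6).

*Summability.* Suppose that $x^k$ does not converge. Then $\rho^{-k}\|D^k\|$ is unbounded for every $\rho<1$. Fix $\rho\in(\kappa^q,1)$, and call $k$ a *record* if $\rho^{-k}\|D^k\|$ is at least as large as all its earlier values.

By (7), every infinite sequence of records has a subsequence $k_n$ along which
$$x^{k_n+l}\to y^l,\qquad D^{k_n+l}/\|D^{k_n}\|\to u^l\tag{9}$$
in norm, for every $l\in\mathbb Z$. The limit $u$ is a tempered solution with $\|u^0\|=1$. Let $U$ be the set of all such $u^0$, and let $j$ be the least value of $Z$ on $U$, which is finite by (c). Changing the sign of $D$ if necessary, we assume that $U$ meets $S_j$.

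We claim that *if $u^0\in S_j$, then $\rho^{-l}\|u^l\|$ is unbounded for $l\ge0$.* Suppose instead that $\|u^l\|\le C\rho^l$. Then $\|y^{l+1}-y^l\|\le C\rho^l$, so $y^l$ converges to a periodic front $B$, and the period operators of $u$ converge to $L=DG(B)$.

Choose $\rho'\in(\rho,1)$ which is not the modulus of an eigenvalue of $L$. Let $l_n$ be the first $l\ge0$ for which
$$\|D^{k_n+l}\|\ge2C\rho'^{\,l}\|D^{k_n}\|.$$
Then $l_n\to\infty$, and $k_n+l_n$ is a record. Summing the increments before it, we see that $x^{k_n+l_n-m}\to B$ for each $m\ge0$. These new records therefore yield an element $e\in U$ having a backward orbit under $L$, whose $m$-th term has norm at most $\rho'^{-m}$. Such an $e$ lies in the spectral subspace of the eigenvalues of modulus larger than $\rho'$. Applying (f) to $u$ gives $Z(e)<j$, contrary to the definition of $j$. The claim follows.

Put $d_k={\rm dist}(D^k/\|D^k\|,S_j)$. We next show that *there are $\delta>0$ and $T$ such that every late record $k$ with $d_k<\delta$ is followed, within $T$ periods, by a record $k'$ with $d_{k'}\le d_k/2$.*

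Otherwise there are records $k_n\to\infty$, with $d_{k_n}\to0$, having no such successor within $n$ periods. Their limit (9) has $u^0\in S_j$. By the claim, there are arbitrarily large $l$ at which $\rho^{-l}\|u^l\|$ strictly exceeds its values at $0,\dots,l-1$. For such $l$ and large $n$, the time $k_n+l$ is a record, and (e) gives
$$d_{k_n+l}\le C(\kappa^q/\rho)^l\,d_{k_n}.$$
For large $l$ this is a contradiction.

Since $U$ meets $S_j$, we obtain an infinite chain of records, with gaps at most $T$, along which $d_k\to0$. Consequently the whole sequence $D^k/\|D^k\|$ is precompact. Each of its limit points $u$ belongs to a tempered solution, which was earlier in $S_j$ and is later a multiple of an element of $U$. Hence $u\in S_j$ and $Z(u)=j$.

Each limit point thus has $j+1$ sites with strict signs $+,-,+,\dots$. By compactness, these can all be taken to the right of a fixed site $i_1$. Membership of $S_j$ then forces $u(i)\ge0$ for $i\le i_1$, and by (c) these entries do not all vanish. So the functional
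$$\Lambda(u)=\sum_{i\le i_1}2^iu(i)$$
has a positive minimum on the set of limit points, and $\Lambda(D^k)\ge c\|D^k\|$ for some $c>0$ and all large $k$. But the partial sums of $\Lambda(D^k)$ telescope, and are bounded. Therefore $\sum\|D^k\|<\infty$, a contradiction. We conclude that $G^kx$ converges to a periodic front.

*Shape of a periodic front.* Let $x(P)$, with $P=(t,i)$, be the orbit of a periodic front, extended to all times. For a translation $a=(t_a,i_a)$ by whole time steps, let $n(a)=i_a-vt_a$, which takes values in a discrete set. Call $a$ *bad* if $n(a)>0$ and $x(P+a)<x(P)$ for some $P$.

If $n(a)$ is large, this inequality can hold only when both values lie in the same end zone. The negative part of $u=x(\cdot+a)-x$ then contracts at every step, and vanishes. So if bad translations exist, there is one with maximal $n(a)$.

For this $a$, the solution $u$ is periodic, hence tempered. By (8), it has a backward path of negative entries visiting the core infinitely often. Two points of this path differ by a multiple of the period $(q,p)$. Repeating the piece between them gives a periodic path $\gamma$ on which $u<0$.

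The paths $\gamma$ and $\gamma+a$ are disjoint, since otherwise $2a$ would be bad. The mean of $i-vt$ is larger on $\gamma+a$, so $\gamma+a$ is always to the right of $\gamma$. As $x$ is non-decreasing in $i$, its mean along $\gamma+a$ is at least its mean along $\gamma$. This contradicts $u<0$ on $\gamma$.

There are thus no bad translations. In the original units, $x_t(i)=h(qi-pt)$ with $h$ non-decreasing on $\mathbb Z$. The space-time translates of the front are totally ordered, and (a) places them on an invariant circle. This proves *ii)*; strict monotonicity of $h$ is noted below.

## V. Uniqueness of the reduced dynamics

In this section we prove *iii)*. Periodic fronts correspond to *shapes*, namely monotonic solutions of
$$h(n)=\sum_k\varepsilon_kf(h(n+p+qk)),\qquad n\in\mathbb Z,\tag{10}$$
with limits $0$ and $1$. Two periodic fronts are ordered exactly when their shapes are. Replacing $=$ by $\le$ or $\ge$ in (10) defines *subsolutions* and *supersolutions*.

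The steps $p+qk$ take both signs and have no common divisor, so they lead from any integer to any other. Hence a subsolution lying below a supersolution and touching it coincides with it. In particular, shapes are strictly increasing. We also need a version of the sliding method [15].

**(g)** *Comparison: let $g$ and $g'$ be bounded. Suppose that wherever $g>g'$, the two values lie in the same end zone, $g$ is a subsolution, and $g'$ is a supersolution. Then $g\le g'$.*

*Sliding: let $g$ be a subsolution, and let $g_\theta$, $\theta_0\le\theta\le\theta_1$, be supersolutions, continuous and increasing in $\theta$, all with limits $0$ and $1$. If $g\le g_{\theta_1}$, then either $g\le g_{\theta_0}$ or $g$ equals some $g_\theta$.*

The first assertion follows from $\sup(g-g')_+\le\kappa\sup(g-g')_+$. For the second, take the least $\theta$ with $g\le g_\theta$. If $\theta>\theta_0$ and there is no contact, the inequality persists on a large window for slightly smaller $\theta$. By comparison it persists everywhere, a contradiction.

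The same holds with the roles reversed. In particular, suppose that (10) has a *complete family* of shapes $h_\theta$, continuous and increasing in $\theta\in\mathbb R$, with $h_{\theta+1}(n)=h_\theta(n+1)$. Then every subsolution or supersolution with limits $0$ and $1$ belongs to the family, because comparison supplies the initial inequality for large $|\theta|$. These facts use only that $f$ is strictly increasing and contracts the end zones.

**(h)** *A periodic front $A$ that crosses no periodic front lies on every invariant circle.*

Any invariant circle has rotation number $p/q$, so it contains periodic fronts. If it misses $A$, it has consecutive periodic fronts $B$, $B'$ with $B<A<B'$ at every site. The arc between them carries an orbit $y^k$ running from one end to the other, say from $B$ to $B'$. At early times it lies below $A$ on the core, and so by (c) it lies below $A$ everywhere. Letting $k\to\infty$ gives $B'\le A$, which is absurd.

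*The criterion.* If two periodic fronts cross, then by *ii)* they lie on different circles. Suppose that none cross. By (h), any two circles contain all periodic fronts, and it remains to compare their arcs between consecutive ones, $B<B'$.

Let $y^k$ and $\tilde y^k$ be orbits on the two arcs. They issue from the same end. Indeed, if $y^k$ issued from $B$ and $\tilde y^k$ from $B'$, then (c) would give $y^k\le\tilde y^k$, whence $B'\le B$. Say that both issue from $B$. Then $L=DG(B)$ has spectral radius $\mu\ge1$.

On sequences vanishing at infinity, $L$ is positive and irreducible, its diagonal is bounded away from zero, and its essential spectral radius is less than $\mu$. By the Krein–Rutman theorem [16], $\mu$ is an algebraically simple eigenvalue, with strictly positive right and left eigenvectors $e$ and $\pi$. The rest of the spectrum has modulus less than some $\rho\in(\kappa^q,\mu)$.

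As $k\to-\infty$, the entries of the period operators of $u^k=y^k-B\ge0$ are uniformly $1+o(1)$ times those of $L$. So $\pi(u^{k+1})=(\mu+o(1))\pi(u^k)$. For $\rho_1\in(\rho,\mu)$, it follows that $u^k=O(\rho_1^k)$ on each finite window. Then $\|u^{k+1}\|\le\kappa^q\|u^k\|+O(\rho_1^k)$, whence $\|u^k\|=O(\rho_1^k)$. The same bound holds for $\tilde y^k-B$, and so for $w^k=y^k-\tilde y^k$.

Take a thin sector around the line of $e$. At early times the period operators of $w$ preserve each of its halves, and outside it they multiply the transverse component by at most $\rho$, in an adapted norm. If $w$ were outside the sector at one such time, it would be outside at all earlier times. This would give $\|w^k\|\ge c\rho^k$ as $k\to-\infty$, contradicting the bound above.

So $w$ has a fixed sign on the core at early times, and by (c) the fronts $y^0$ and $\tilde y^0$ are ordered. If we choose them with $\sum_i(y^0-B)=\sum_i(\tilde y^0-B)$, they are equal. The two arcs coincide, and the circle is unique. It attracts every front by *ii)*. By (b), the auxiliary maps of all circles of nearby lattices converge to $\Phi$, including at the boundary of the tongue.

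*Sigmoid maps.* For the velocities listed in *iii)*, either the largest step in (10) is $1$ or the smallest is $-1$. The substitution $h(n)\mapsto1-h(-n)$ exchanges these cases and preserves the class of sigmoid maps, so we assume the former.

Suppose that two shapes $g$ and $h$ cross. Take $m$ so far to the left that both lie in the lower end zone for $n\le m$, and name them so that $g(m)\ge h(m)$. The equations at $n<m$ involve no site beyond $m$, so the comparison argument gives $g\ge h$ for $n\le m$. Increasing $m$ as far as possible, we have
$$g(n)\ge h(n)\quad(n\le m),\qquad g(m+1)<h(m+1).\tag{11}$$

Let $\hat f$ be the piecewise linear interpolant of $f$ at the points $h(n)$. For $\hat f$, the sequences $(1-\theta)h(n)+\theta h(n+1)$, $0\le\theta\le1$, and their translates form a complete family.

Since $f$ is convex and then concave, there is $x_c$ such that $f\le\hat f$ on $[0,x_c]$ and $f\ge\hat f$ on $[x_c,1]$. This is clear except on the cell containing the inflection point. There $f-\hat f$ is convex and then concave, and vanishes at both ends, so it cannot be negative after being positive.

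Suppose that $g(m)\le x_c$. Let $g^+$ equal $g$ for $n\le m$ and $h$ for $n>m$. By (11), $g^+\ge h$ everywhere and $g^+\ge g$ for $n\le m+1$, so $g^+$ is a subsolution for $f$. Since $f(g^+)\le\hat f(g^+)$, it is also one for $\hat f$, and it belongs to the complete family. As it agrees with $h$ on the right, it equals $h$. Thus $g=h$ for $n\le m$, and equation (10) at $m$ gives $g(m+1)=h(m+1)$, contradicting (11).

Suppose that $g(m)>x_c$. The supersolution $\min(g,h)$ takes only values that are nodes of $\hat f$ or exceed $x_c$. It is therefore a supersolution for $\hat f$, and as before it equals $h$. This again contradicts (11), and *iii)* is proved.

## VI. Discontinuity of the auxiliary map

In this section we prove *iv)*. We start from a lattice with a complete family of shapes, stabilise one of them, and then insert two weakly interacting switches in it. With $r=q-p$, equation (10) reads
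$$h=K_\varepsilon f(h),\qquad (K_\varepsilon y)(n)=(1-\varepsilon)y(n+p)+\varepsilon y(n-r).$$
We shall use the following consequence of *ii)* and (b): after a uniformly small change of the lattice, every shape is uniformly close to a shape of the original lattice.

*A complete family.* As in the inverse method of [17], we prescribe the front and solve for the map. Let
$$Y(z)=\frac1{1+e^{-\gamma z}},\qquad V(z)=(1-\varepsilon_*)Y(z+p)+\varepsilon_*Y(z-r),\qquad f_0=Y\circ V^{-1}.$$
Then $h_\theta(n)=V(n+\theta)$ is a complete family for $(f_0,\varepsilon_*)$. With $\alpha_1=e^{\gamma p}-1$ and $\alpha_2=1-e^{-\gamma r}$,
$$f_0^{-1}(y)-y=y(1-y)\left[\frac{(1-\varepsilon_*)\alpha_1}{1+\alpha_1y}-\frac{\varepsilon_*\alpha_2}{1-\alpha_2y}\right].$$
The bracket has negative derivative, and for large $\gamma$ it is positive at $0$ and negative at $1$. So $f_0$ is smooth and bistable, with three hyperbolic fixed points. We translate $z$ so that $h=h_0$ does not take the value $x^*$.

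*Stabilising one shape.* For $0\le n<q$, alter $f_0$ on the interval $(V(n-\delta),V(n+\delta))$, where $\delta<1/4$. Keep its value at $h(n)$, lower its slope there to a small number $a>0$, raise the map on the left of $h(n)$ and lower it on the right. For small $\delta$ this gives a smooth bistable map $f_1$, uniformly close to $f_0$. For $f_1$, the sequence $h_\theta$ is a supersolution when $0\le\theta\le1/2$, and a subsolution when $-1/2\le\theta\le0$. The end zones are always taken to avoid our alterations.

For small $\delta$, every shape $g$ of $f_1$ is one of the $h_\theta$. Indeed $g$ is close to some $h_\theta$, so by comparison it lies between $h_{\theta-1/8}$ and $h_{\theta+1/8}$. By translation we may assume $|\theta|\le1/2$. If $|\theta|\le3/8$, we slide from $h_{1/2}$ and from $h_{-1/2}$. Otherwise $g$ avoids the altered intervals, and is a shape of $f_0$.

The linearisation $Jw=K_{\varepsilon_*}(f_1'(h)w)$ has spectral radius less than 1 on $\ell^\infty$. To see this, note that its essential spectral radius is at most $\kappa$, and that the positive sequence $V'(n)$ satisfies $JV'\le V'$, strictly at some sites. An eigenvector $w$ with eigenvalue of modulus at least 1 would satisfy $|w|\le J|w|$. Take the least multiple of $V'$ that dominates $|w|$ on a large window. By contraction outside the window, it dominates $|w|$ everywhere. The contact then propagates to all sites, contradicting strictness.

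Define
$$Q=(1-J)^{-1}K_{\varepsilon_*},\qquad \omega=(1-J)^{-1}\big[f_1(h(\cdot+p))-f_1(h(\cdot-r))\big]>0 .$$
These are independent of $\delta$ and non-decreasing in $a$. The entry $Q(n,n')$ is a sum over walks from $n$ to $n'$ with steps $p$ and $-r$, with a factor $f_1'(h)$ for each intermediate site.

Let $n_1=-1$ and $n_2=q$. A walk between these two sites must visit $\{0,\dots,q-1\}$, so $Q(n_1,n_2)$ and $Q(n_2,n_1)$ are $O(a)$. On the other hand, any $q$ consecutive sites carry a closed walk through all of them. So $Q(n_1,n_1)$ and $Q(n_2,n_2)$ stay bounded away from zero as $a\to0$, as do $\omega(n_1)$ and $\omega(n_2)$. We can therefore fix $a$ and $b_1,b_2>0$ such that the numbers $m_{jl}=Q(n_j,n_l)b_l/\omega(n_j)$ satisfy
$$m_{11}=4,\qquad m_{22}=1,\qquad m_{12},\,m_{21}<1/4 .$$
We then fix $\delta$.

*The switches.* Let $\Theta$ be a non-decreasing $C^\infty$ function, with $\Theta(\xi)=\pm1$ for $\pm\xi\ge1/4$. Let $\chi_j$ be a $C^\infty$ cut-off, equal to 1 near $h(n_j)$, whose support contains no other $h(n)$ and no fixed point of $f_1$. For small $\tau>0$, put
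$$f(x)=f_1(x)+\tau\sum_{j=1}^2b_j\chi_j(x)\,\Theta\!\left(\frac{x-h(n_j)}{\tau\omega(n_j)}\right),\qquad \varepsilon=\varepsilon_*-\tau\zeta,\quad|\zeta|\le2 .$$
This map is smooth and bistable, and tends uniformly to $f_1$ as $\tau\to0$. In a fixed small neighbourhood of $h$, equation (10) becomes
$$g=K_\varepsilon\Big(f_1(g)+\tau\sum_jb_js_j\mathbf 1_{n_j}\Big),\tag{12}$$
together with the conditions $s_j=\Theta(\xi_j)$, where $\xi_j=[g(n_j)-h(n_j)]/(\tau\omega(n_j))$.

Regard $s\in[-1,1]^2$ as a parameter. By the implicit function theorem, (12) has a unique solution $g(s,\zeta)$ in that neighbourhood. It is non-decreasing in $s$, because the inverse of the linearised equation is a positive Neumann series. To first order, $\xi_j=\sum_lm_{jl}s_l+\zeta+o(1)$. Hence, for small $\tau$,
$$|\xi_1-4s_1-\zeta|<1/2,\qquad|\xi_2-s_2-\zeta|<1/2 .\tag{13}$$

By (13), the conditions $s_j=\Theta(\xi_j)$ hold for
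$$A_\zeta=g((1,-1),\zeta),\quad-2\le\zeta\le0,\qquad\qquad B_\zeta=g((-1,1),\zeta),\quad0\le\zeta\le2 .$$
Contraction in the end zones gives these solutions the limits $0$ and $1$, and comparison with their translates shows that they are monotonic. They are therefore shapes, and the whole interval $|\zeta|\le2$ lies in the tongue. Near their values $f'=f_1'$, so their linearisations are close to $J$. The corresponding periodic fronts attract balls whose radius is independent of $\zeta$.

At $\zeta=0$, (13) gives $A_0(n_1)>B_0(n_1)$ and $A_0(n_2)<B_0(n_2)$. The two stable fronts cross, and no invariant circle contains both.

At $\zeta=-2$, (13) forces $s_2=-1$ for every shape in the neighbourhood of $h$, so all these shapes lie below $A_{-2}$. For small $\tau$, any other shape is close to some $h_\theta$ with $\theta$ bounded away from zero, and by comparison it does not cross $A_{-2}$. By (h), every invariant circle at $\zeta=-2$ contains $A_{-2}$. In the same way, every invariant circle at $\zeta=2$ contains $B_2$.

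*No continuous choice.* Suppose that $\Gamma_\zeta$, $|\zeta|\le2$, is a continuous family of invariant circles. The set of $\zeta\in[-2,0]$ for which $A_\zeta\in\Gamma_\zeta$ is closed and contains $-2$. It is also open, since a circle that meets the basin of $A_\zeta$ contains $A_\zeta$. Hence $A_0\in\Gamma_0$. Starting from the other end, we obtain $B_0\in\Gamma_0$, which is impossible.

To transfer this conclusion to $\Phi$, we show that *for a given lattice, $\Phi$ determines the circle.* Since $0<v<1$, we have $0<\varphi(s)-s<1$. So the central site stays in place when its value decreases, and advances by one when its value increases.

If two circles have the same $\Phi$, take an orbit on each, with the same initial central site and value. Their difference $u$ is bounded, and vanishes along the path of central sites. A zero with one vanishing parent has two, so at all times $u$ has a non-simple zero within a bounded distance of the core. By (c) and (d), $u_0=0$, and the circles coincide. In view of (b), a continuous family of auxiliary maps would therefore come from a continuous family of circles, and none exists.

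Finally, perturb $f$ slightly in the $C^1$ norm, keeping $0$ and $1$ fixed. It remains smooth and bistable, and the branches $A_\zeta$ and $B_\zeta$ persist, with their basins and their crossing. By (b), every circle at $\zeta=-2$ still meets the basin of $A_{-2}$, and every circle at $\zeta=2$ that of $B_2$. The argument above is thus unaffected. Since polynomials are dense in the $C^1$ norm, *iv)* follows.
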